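\documentclass[12pt]{amsart}

\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{{\rm d}}
\newcommand{\Wq}{W^{(q)}}
\newcommand{\Zq}{Z^{(q)}}
\newcommand{\Zb}{\overline{Z}^{(q)}}

\title[Optimal dividends in the dual model by Laplace inversion]{Optimal dividends in the dual model by Laplace inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayraktar, Kyprianou and Yamazaki proved that a barrier strategy maximizes the discounted dividends paid from a spectrally positive L\'evy surplus, and they expressed the barrier and the value through a scale function. We give an elementary proof of their theorem. One integration by parts yields a linear equation satisfied by every strategy. Its inverse Laplace transform shows that the payoff equals the claimed value minus two nonnegative terms, both of which vanish for the right barrier. The scale function enters only through its definition, and there is no generator, smooth fit or verification theorem. The same computation solves the problem with capital injections.
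\\
\noindent \textbf{Key words:} dual model; barrier strategies; capital injections; occupation measures; scale functions.
\end{abstract}

\maketitle

\section{Introduction}

A company with steady expenses and occasional gains has a surplus that jumps only upward. The \emph{dual model} describes it by a spectrally positive L\'evy process. Our aim is to show, with as little machinery as possible, that such a company does best by paying out whatever exceeds a fixed level.

Avanzi, Gerber and Shiu \cite{AGS} and Avanzi and Gerber \cite{AG} used Laplace transforms to find the best barrier when the gains are compound Poisson. Optimality among all strategies was proved for particular gain distributions in \cite{BE} and \cite{ASW}. The general theorem is due to Bayraktar, Kyprianou and Yamazaki \cite{BKY}. Their proof takes the value of a barrier strategy from the fluctuation identities of \cite{APP}. It selects the barrier by smooth fit, separately for bounded and unbounded variation, using the differentiability of the scale function \cite{CKS} and its behavior at zero. It then derives a variational inequality from a martingale of \cite{APP} and concludes by the verification theorem of that paper. Among later works, Yin and Wen \cite{YW} recompute the value of a barrier from exit identities and refer to \cite{BKY} for optimality. Ekstr\"om and Lu \cite{EL} treat a jump diffusion as a limit of diffusion control problems. Noba \cite{Noba} allows two-sided jumps in the problem with injections, by perturbing sample paths and applying a verification lemma.

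In this note, we prove both theorems of \cite{BKY} in full without any of these steps. Besides the existence of the objects in the statements, we need only the exponential martingale of a L\'evy process, integration by parts and the uniqueness of Laplace transforms. The reason is that the candidate value at surplus $u$, once it is Laplace transformed \emph{in the barrier level}, is a linear combination of $1$, $u$ and $e^{-su}$. So it suffices to follow exponentials of the controlled surplus, which is as easy for an arbitrary strategy as for a barrier.

The tools are classical. The local martingale in Lemma \ref{lem:balance} is a discounted version of that of Kella and Whitt \cite{KW}, which is used in \cite{KP} and \cite{NY} to derive fluctuation identities. Describing a singular control by two occupation measures tied by a linear equation is the linear programming approach of \cite{KS} and \cite{HS}. Our contribution is to invert this equation explicitly for an arbitrary strategy (Proposition \ref{prop:identity}), which gives the upper bound and its attainment together. We are not aware of an earlier proof along these lines.

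We now fix the notation. Let $X=\{X_t;t\ge0\}$ be a L\'evy process with no negative jumps whose paths are not monotone. We write $\E_x$ for expectation when $X_0=x\ge0$, and $\mathbb F$ for the usual augmentation of the filtration of $X$. The Laplace exponent
\[
\psi(s):=\log\E_0\big[e^{-sX_1}\big],\quad s\ge0,
\]
is finite, and $e^{-sX_t-\psi(s)t}$ is a martingale because the increments are stationary and independent. As in \cite{BKY}, the mean $\mu:=\E_0[X_1]=-\psi'(0+)$ is assumed finite, and $q>0$ is the discount rate. We set $X_{0-}:=x$ and denote jumps by $\Delta$.

\subsection{Dividends until ruin}\label{sub:ruin}
A strategy $\pi$ is a nondecreasing, right-continuous, $\mathbb F$-adapted process $L$ with $L_{0-}=0$. Its surplus and its time of ruin are
\[
U_t:=X_t-L_t,\qquad \tau:=\inf\{t>0:U_t<0\}.
\]
It is admissible, written $\pi\in\Pi$, if no payment exceeds the funds at hand:\footnote{We use the form of this condition given in \cite{BKY2}. In \cite{BKY} it is printed without $\Delta X_t$, but that term is needed for a barrier strategy to be admissible at a large gain. Including it only enlarges the class of competing strategies.}
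\[
\Delta L_t\le U_{t-}+\Delta X_t,\quad t\le\tau .
\]
This says that $U_t\ge0$ for $t\le\tau$. Right-continuity gives $U_\tau\le0$ when $\tau$ is finite, and hence
\begin{equation}\label{eq:stop}
U_t\ge0\ \text{ for } t\le\tau,\qquad U_\tau=0\ \text{ on }\{\tau<\infty\}.
\end{equation}
We seek the value function and a maximizer in
\[
v(x):=\sup_{\pi\in\Pi}v_\pi(x),\qquad v_\pi(x):=\E_x\Big[\int_{[0,\tau]}e^{-qt}\,\diff L_t\Big].
\]

\subsection{Dividends with capital injections}\label{sub:injection}
Here a strategy $\bar\pi$ is a pair $(L,R)$ of nondecreasing, right-continuous, $\mathbb F$-adapted processes with $L_{0-}=R_{0-}=0$, where $R$ is the capital supplied by the shareholders. It is admissible, written $\bar\pi\in\bar\Pi$, if almost surely $U:=X-L+R$ stays nonnegative and $\int_{[0,\infty)}e^{-qt}\,\diff R_t<\infty$. A unit of capital costs $\varphi>1$, and the problem is
\[
\bar v(x):=\sup_{\bar\pi\in\bar\Pi}\bar v_{\bar\pi}(x),\qquad
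\bar v_{\bar\pi}(x):=\E_x\Big[\int_{[0,\infty)}e^{-qt}\,\diff L_t-\varphi\int_{[0,\infty)}e^{-qt}\,\diff R_t\Big].
\]

\subsection{Outline}
Section \ref{sec:ruin} treats the first problem. After recalling the definition of the scale functions, we derive an identity valid for all strategies and read off Theorem 2.1 of \cite{BKY}. In Section \ref{sec:injection}, we add one term to the identity and obtain Theorem 3.1 of \cite{BKY}.

\section{Solution of the problem until ruin}\label{sec:ruin}

The barrier strategy $\pi_a$ at level $a\ge0$ is
\[
L^a_t:=\sup_{0\le r\le t}(X_r-a)^+,\quad t\ge0.
\]
It is admissible, because $X$ has no negative jumps and every jump of $L^a$ leaves the surplus at $a$.

\subsection{Scale functions}
Let $\Phi(q)$ be the largest root of $\psi(s)=q$. The scale function $\Wq:\R\to[0,\infty)$ vanishes on $(-\infty,0)$, and on $[0,\infty)$ it is the continuous, strictly increasing function with
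\begin{equation}\label{eq:W}
\int_0^\infty e^{-sy}\,\Wq(y)\,\diff y=\frac1{\psi(s)-q},\quad s>\Phi(q);
\end{equation}
see \cite[Theorem 8.1]{Kyp}. For $y\in\R$, put
\[
\Zq(y):=1+q\int_0^y\Wq(z)\,\diff z,\qquad \Zb(y):=\int_0^y\Zq(z)\,\diff z .
\]
Thus $\Zq=1$ on $(-\infty,0]$, and on $[0,\infty)$ both functions increase continuously and strictly to infinity. The value functions of both problems will belong to the family
\begin{equation}\label{eq:f}
f_a(x):=\frac\mu q-\Zb(a-x),\quad a,x\ge0.
\end{equation}

\subsection{Constructing an identity for all strategies}
Fix $x\ge0$ and $\pi\in\Pi$. We label the dividends by the amount $y$ already paid, so that lump sums need no separate treatment. For $0\le y<L_\infty$, let
\[
T_y:=\inf\{t\ge0:L_t>y\},\qquad D_y:=X_{T_y}-y
\]
be the time at which the unit $y$ is paid and the surplus level from which it is paid. If $y<L_\tau$, then $T_y\le\tau$ and $y\le L_{T_y}$, so $D_y\ge U_{T_y}\ge0$. For monotone $G\in C^1$ and Borel $h\ge0$, we have the change of variables
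\begin{equation}\label{eq:change}
\int_{[0,t]}h(r)\,\diff G(L_r)=\int_0^{L_t}h(T_y)\,G'(y)\,\diff y,
\end{equation}
since both sides equal $G(L_{t'})-G(0)$ when $h=1_{[0,t']}$ with $t'\le t$.

Let $p:=\E_x[e^{-q\tau}]$, with $e^{-\infty}=0$, and define two measures on $[0,\infty)$ by
\[
m(B):=\E_x\Big[\int_0^\tau e^{-qt}1_{\{U_t\in B\}}\,\diff t\Big],\qquad
\ell(B):=\E_x\Big[\int_0^{L_\tau}e^{-qT_y}1_{\{D_y\in B\}}\,\diff y\Big].
\]
The first records where the surplus spends its time, and the second where dividends are paid. Their total masses are
\[
|m|=\frac{1-p}q,\qquad |\ell|=v_\pi(x),
\]
the latter by \eqref{eq:change} with $G(y)=y$. We write $\widehat m(s):=\int e^{-su}\,m(\diff u)$, and likewise $\widehat\ell(s)$.

\begin{lemma}\label{lem:balance}
For every $s>0$,
\begin{equation}\label{eq:balance}
p-e^{-sx}=(\psi(s)-q)\,\widehat m(s)+s\,\widehat\ell(s).
\end{equation}
\end{lemma}

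\begin{proof}
The process $e^{-qt-sU_t}$ is the product of the martingale $M_t:=e^{-sX_t-\psi(s)t}$ and the finite variation process $A_t:=e^{(\psi(s)-q)t}e^{sL_t}$, with $A_{0-}=1$. Integration by parts gives
\[
M_tA_t-M_0=\int_{[0,t]}M_r\,\diff A_r+N_t,
\]
where $N_t:=\int_{(0,t]}A_{r-}\,\diff M_r$ is a local martingale. By \eqref{eq:change} with $G(y)=e^{sy}$, this reads
\begin{equation}\label{eq:parts}
e^{-qt-sU_t}-e^{-sx}=(\psi(s)-q)\int_0^te^{-qr-sU_r}\,\diff r+s\int_0^{L_t}e^{-qT_y-sD_y}\,\diff y+N_t.
\end{equation}
Take expectations at $t=\tau\wedge\theta_n$, where $\theta_n\uparrow\infty$ are bounded stopping times that localize $N$, and let $n\to\infty$. By \eqref{eq:stop}, the left side is bounded and tends to $e^{-q\tau}-e^{-sx}$. By monotone convergence, the expectations of the two integrals tend to $\widehat m(s)\le1/q$ and $\widehat\ell(s)$.
\end{proof}

The next step is purely analytic.

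\begin{proposition}\label{prop:identity}
For every $a\ge0$,
\begin{equation}\label{eq:identity}
\int\Zq(a-u)\,\ell(\diff u)+q\int(u-a)^+\,m(\diff u)=f_a(x)-p\,f_a(0).
\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{eq:balance} first for small $s$ and then for large $s$.

\noindent\textbf{Step 1.} Add $1-p=q|m|$ to \eqref{eq:balance} and divide by $s$:
\[
\frac{1-e^{-sx}}s=\frac{\psi(s)}s\,\widehat m(s)+q\int\frac{1-e^{-su}}s\,m(\diff u)+\widehat\ell(s).
\]
As $s\downarrow0$ we have $\psi(s)/s\to-\mu$, and monotone convergence gives
\begin{equation}\label{eq:mean}
|\ell|+q\int u\,m(\diff u)=x+\mu|m|.
\end{equation}
In particular, both terms on the left are finite.

\noindent\textbf{Step 2.} Let $H(y):=\Zb(y)-y$. The three functions $H(y)$, $qy^+$ and $\Zq(y)-1$ are continuous, nondecreasing and zero for $y\le0$. By \eqref{eq:W}, their Laplace transforms at $s>\Phi(q)$ are
\[
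\frac q{s^2(\psi(s)-q)},\qquad \frac q{s^2},\qquad \frac q{s(\psi(s)-q)}.
\]
Multiply \eqref{eq:balance} by the first of these. By Tonelli's theorem, the result says that the two sides of
\begin{equation}\label{eq:inverted}
p\,H(a)-H(a-x)=q\int(a-u)^+\,m(\diff u)+\int\big(\Zq(a-u)-1\big)\,\ell(\diff u),
\end{equation}
as functions of $a\ge0$, have the same Laplace transform on $(\Phi(q),\infty)$. Both sides are continuous in $a$, because $m$ and $\ell$ are finite measures on $[0,\infty)$. Hence \eqref{eq:inverted} holds for all $a\ge0$.

\noindent\textbf{Step 3.} Subtracting $qa|m|=a(1-p)$ from \eqref{eq:mean} gives
\[
x+(1-p)\Big(\frac\mu q-a\Big)=q\int(u-a)\,m(\diff u)+|\ell|.
\]
Add this to \eqref{eq:inverted}. Since $(a-u)^++(u-a)=(u-a)^+$ and $f_a(x)=\mu/q-a+x-H(a-x)$, the sum is \eqref{eq:identity}.
\end{proof}

\subsection{Optimality}
The right side of \eqref{eq:identity} depends on the strategy only through $p$. When $\mu>0$, exactly one level removes this dependence, namely the root of $f_a(0)=0$. Accordingly, let
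\[
a^*:=\begin{cases}\big(\Zb\big)^{-1}(\mu/q)>0,&\text{if }\mu>0,\\ 0,&\text{if }\mu\le0.\end{cases}
\]

\begin{theorem}[{\cite[Theorem 2.1]{BKY}}]\label{thm:ruin}
The barrier strategy $\pi_{a^*}$ is optimal in $\Pi$, and for every $x\ge0$,
\[
v(x)=\begin{cases}\mu/q-\Zb(a^*-x),&\text{if }\mu>0,\\ x,&\text{if }\mu\le0.\end{cases}
\]
\end{theorem}

\begin{proof}
If $\mu\le0$, then \eqref{eq:mean} gives $v_\pi(x)=|\ell|\le x$ for all $\pi\in\Pi$, while $\pi_0$ pays $x$ at time zero.

If $\mu>0$, then $f_{a^*}(0)=0$, and \eqref{eq:identity} becomes
\begin{equation}\label{eq:loss}
v_\pi(x)=f_{a^*}(x)-q\int(u-a^*)^+\,m(\diff u)-\int\big(\Zq(a^*-u)-1\big)\,\ell(\diff u),\quad\pi\in\Pi.
\end{equation}
Both integrands are nonnegative, so $v_\pi(x)\le f_{a^*}(x)$. Now take $\pi=\pi_{a^*}$. Then $U\le a^*$, so the first integral vanishes. Moreover $T_y=\inf\{t\ge0:X_t>a^*+y\}$, so right-continuity gives $D_y\ge a^*$, and the second integral vanishes too.
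\end{proof}

\begin{remark}
The integrals in \eqref{eq:loss} are the exact costs of the two possible mistakes: keeping surplus above $a^*$, and paying dividends from below $a^*$. This also gives uniqueness. Let $\mu>0$ and let $\pi$ be optimal, so that both costs are zero. Then, almost surely, $U\le a^*$ on $[0,\tau]$, whence $L\ge L^{a^*}$ there. Also, for $t\le\tau$, almost every $y<L_t$ satisfies $y\le X_{T_y}-a^*\le L^{a^*}_t$. Therefore $L=L^{a^*}$ on $[0,\tau]$.
\end{remark}

\section{Solution of the problem with capital injections}\label{sec:injection}

For $b>0$, the double barrier strategy $\bar\pi_b=(L,R)$ is the two-sided Skorokhod reflection of $X$; see \cite{Pis} and \cite{KLRS}. It is the pair of nondecreasing, right-continuous, adapted processes with $L_{0-}=R_{0-}=0$ for which $U=X-L+R$ satisfies
\begin{equation}\label{eq:skorokhod}
0\le U\le b,\qquad \diff L\text{ is carried by }\{t:U_t=b\},\qquad \diff R\text{ is carried by }\{t:U_t=0\}.
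\end{equation}

\subsection{The identity with injections}
Let $(L,R)$ be any strategy as in Section \ref{sub:injection} with $U\ge0$, and let $\tau$ now be any stopping time satisfying \eqref{eq:stop}, for instance $\tau=\infty$. When an injection and a dividend occur together, we count the injection first. Thus we keep $T_y$, let $S_y:=\inf\{t\ge0:R_t>y\}$, and use the levels
\[
D_y:=X_{T_y}+R_{T_y}-y\ \ge\ U_{T_y},\qquad
I_y:=X_{S_y}-L_{S_y-}+y\ \ge\ U_{S_y-}+\Delta X_{S_y},
\]
both of which are nonnegative. Define $p$, $m$ and $\ell$ by the same formulas as before, and let
\[
\rho(B):=\E_x\Big[\int_0^{R_\tau}e^{-qS_y}1_{\{I_y\in B\}}\,\diff y\Big],\qquad\text{so that}\quad
|\rho|=\E_x\Big[\int_{[0,\tau]}e^{-qt}\,\diff R_t\Big].
\]

\begin{lemma}\label{lem:injection}
If $|\rho|<\infty$, then $|\ell|<\infty$, and \eqref{eq:identity} and \eqref{eq:inverted} hold with $\ell-\rho$ in place of $\ell$.
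\end{lemma}

\begin{proof}
In the proof of Lemma \ref{lem:balance}, take $A_t:=e^{(\psi(s)-q)t}e^{sL_t}e^{-sR_t}$. By the product rule
\[
\diff\big(e^{sL_t}e^{-sR_t}\big)=e^{-sR_t}\,\diff\big(e^{sL_t}\big)+e^{sL_{t-}}\,\diff\big(e^{-sR_t}\big)
\]
and \eqref{eq:change} for $L$ and for $R$, equation \eqref{eq:parts} holds with the extra term $-s\int_0^{R_t}e^{-qS_y-sI_y}\,\diff y$ on the right. The expectation of this term at $\tau\wedge\theta_n$ tends to $-s\widehat\rho(s)$, which is finite. So \eqref{eq:balance} holds with $\widehat\ell-\widehat\rho$ in place of $\widehat\ell$. Step 1 of Proposition \ref{prop:identity} then gives \eqref{eq:mean} with $|\ell|-|\rho|$ in place of $|\ell|$, whence $|\ell|<\infty$. Steps 2 and 3 are linear in $\ell$ and apply unchanged to the finite signed measure $\ell-\rho$.
\end{proof}

\subsection{Optimality}
The identity gives a unit injected at level zero the weight $\Zq(a)$. We match this weight with its cost by choosing
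\[
b^*:=\big(\Zq\big)^{-1}(\varphi)>0.
\]

\begin{theorem}[{\cite[Theorem 3.1]{BKY}}]
The double barrier strategy $\bar\pi_{b^*}$ is optimal in $\bar\Pi$, and $\bar v(x)=\mu/q-\Zb(b^*-x)$ for every $x\ge0$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $\bar\pi\in\bar\Pi$ and $\tau=\infty$, so that $p=0$. Since $L\le X+R$, Fubini's theorem gives
\[
\int_{[0,\infty)}e^{-qt}\,(\diff L_t-\varphi\,\diff R_t)\le q\int_0^\infty e^{-qt}|X_t|\,\diff t-(\varphi-1)\int_{[0,\infty)}e^{-qt}\,\diff R_t.
\]
The first term on the right is integrable because $\E_0|X_1|<\infty$. Hence $\bar v_{\bar\pi}(x)=-\infty$ if $|\rho|=\infty$. Otherwise $\bar v_{\bar\pi}(x)=|\ell|-\varphi|\rho|$, and Lemma \ref{lem:injection} with $a=b^*$ gives
\begin{equation}\label{eq:loss2}
\begin{split}
\bar v_{\bar\pi}(x)=f_{b^*}(x)&-q\int(u-b^*)^+\,m(\diff u)-\int\big(\Zq(b^*-u)-1\big)\,\ell(\diff u)\\
&-\int\big(\varphi-\Zq(b^*-u)\big)\,\rho(\diff u).
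\end{split}
\end{equation}
As $1\le\Zq(b^*-u)\le\varphi$ for $u\ge0$, we obtain $\bar v_{\bar\pi}(x)\le f_{b^*}(x)$.

\noindent\textbf{Step 2.} Take $\bar\pi=\bar\pi_{b^*}$. When $T_y$ is finite, $\diff L$ charges $[T_y,T_y+\varepsilon]$ for every $\varepsilon>0$, so \eqref{eq:skorokhod} and right-continuity give $U_{T_y}=b^*$. In the same way $U_{S_y}=0$ when $S_y$ is finite, and then $\Delta L_{S_y}=0$. Hence $D_y\ge b^*$ and $0\le I_y\le U_{S_y}+\Delta L_{S_y}=0$. Whatever $\tau$ is, the measures $m$, $\ell$ and $\rho$ are therefore carried by $[0,b^*]$, $[b^*,\infty)$ and $\{0\}$, respectively. All three integrals in \eqref{eq:loss2} vanish.

\noindent\textbf{Step 3.} It remains to check that $\bar\pi_{b^*}$ has finite expected discounted injections, so that it is admissible and \eqref{eq:loss2} applies to it. A jump of $R$ at time $t$ would force $U_t=0$ and $\Delta L_t=0$, and so $\Delta R_t=-U_{t-}-\Delta X_t\le0$. Thus $R$ has no jumps. The stopping time $\tau=S_n$ then has $|\rho|\le n$, and it satisfies \eqref{eq:stop} by Step 2. Lemma \ref{lem:injection} and \eqref{eq:inverted} at $a=b^*$ yield
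\[
(\varphi-1)\,\E_x\Big[\int_{[0,S_n]}e^{-qt}\,\diff R_t\Big]
=q\int(b^*-u)^+\,m(\diff u)+H(b^*-x)-p\,H(b^*)\le b^*+H(b^*).
\]
Since $S_n\uparrow\infty$, letting $n\to\infty$ completes the proof.
\end{proof}

\end{document}
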